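\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\Lip}{{\mathrm{Lip}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Gc}{\Gamma^{(c)}}
\newcommand{\ow}[1]{\widetilde{#1}}

\begin{document}

\title[Optimal bounds for the essential spectrum]{Growth of neighborhoods and optimal bounds for the essential spectrum for Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

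\begin{abstract}
We study upper bounds for the bottom of the (essential) spectrum of a regular Dirichlet form in terms of an intrinsic metric. We replace the exponential growth rate of balls in Brooks' theorem by the growth of the $r$-neighborhoods of arbitrary sets and obtain a bound for each single $r$, with optimal constants. The metric only has to be complete and the measure may be finite. We also prove a converse. We determine the supremum of the bottom of the (essential) spectrum over all forms for which a given metric with compact balls is intrinsic, and show that it is comparable to the inverse square of the radius at which all sets double in measure. For the graph Laplacian and the natural graph distance, we show that the bottom of the essential spectrum is at most $\pi^2\liminf |B_r|/r^3$ and that $\pi^2$ is sharp.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

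On a complete Riemannian manifold of infinite volume, the exponential growth rate of balls bounds the bottom of the essential spectrum from above. This theorem of Brooks \cite{Br1} has a counterpart for finite volume \cite{Br2} and has been carried over to strongly local Dirichlet forms \cite{No,Stu} and to graphs \cite{Fo,Fuj}. Haeseler, Keller and Wojciechowski \cite{HKW} proved it for all regular Dirichlet forms without killing term that have an intrinsic metric with compact balls. The constant in their bound cannot be lowered, but the growth of balls misses much of the geometry. For instance, the bound is positive on every Cayley graph of exponential growth, amenable or not.

In this paper we find the best bound that can be obtained from the metric and the measure. We first strengthen the theorem of \cite{HKW} to an inequality which holds at every scale. We then construct forms which show that this inequality, used at the right scale, is optimal up to a universal factor on every space with compact balls. The exact optimum is given by a variational formula.

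\smallskip
Throughout, $X$ is a locally compact separable metric space with a Radon measure $m$ of full support, $\E$ is a regular Dirichlet form on $L^2(X,m)$ with domain $D$ and killing measure $k$, and $L\ge0$ is the associated operator. We write $\lm_0(L)$ and $\lm_0^{\ess}(L)$ for the bottom of the spectrum and of the essential spectrum, with $\inf\emptyset=\infty$. Let $\rho$ be a continuous pseudo metric which is intrinsic in the sense of \cite{FLW}, see Section~\ref{s:DF}. We take $\rho$ to be finite; otherwise one works on each of the sets $\{\rho(x_0,\cdot)<\infty\}$. We call $\rho$ \emph{complete} if every $\rho$-Cauchy sequence has a subsequence which converges in $X$. This holds if the closed balls $B_r(x)$ are compact. Fix $x_0\in X$, write $B_r=B_r(x_0)$ and let
\[
\mu=\liminf_{r\to\infty}\frac1r\log m(B_r),\qquad
\ow\mu=\liminf_{r\to\infty}\frac1r\inf_{x\in X}\log\frac{m(B_r(x))}{m(B_1(x))},
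\]
where $\infty/\infty=\infty$. For $k=0$ and compact balls, \cite[Theorem~1.1]{HKW} states that $\lm_0(L)\le\ow\mu^2/4$ and, if $m(X)=\infty$, that $\lm_0^{\ess}(L)\le\mu^2/4$.

For $A\subseteq X$ let $\rho_A=\inf_{y\in A}\rho(\cdot,y)$ and $U_r(A)=\{\rho_A<r\}$. We define the \emph{growth functions}
\[
N(r)=\inf_{A}\frac{m(U_r(A))}{m(A)},\qquad
N^{\ess}(r)=\sup_{K\text{ compact}}\ \inf_{U_r(A)\cap K=\emptyset}\frac{m(U_r(A))}{m(A)},
\]
where $A$ runs through the Borel sets with $0<m(A)<\infty$. Both functions are non-decreasing. Their exponential rates are
\[
\nu=\liminf_{r\to\infty}\frac1r\log N(r),\qquad \nu^{\ess}=\liminf_{r\to\infty}\frac1r\log N^{\ess}(r).
\]

\begin{thm}\label{t:main}
Let $\E$ be a regular Dirichlet form without killing term and let $\rho$ be a complete intrinsic metric. Then, for every $r>0$,
\[
\sqrt{\lm_0(L)}\le\frac{\sqrt2+\frac12\log N(r)}{r}
\qquad\text{and}\qquad
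\sqrt{\lm_0^{\ess}(L)}\le\frac{\sqrt2+\frac12\log N^{\ess}(r)}{r}.
\]
In either inequality, neither $\sqrt2$ nor $\frac12$ can be replaced by a smaller number.
\end{thm}

Letting $r\to\infty$ we obtain the theorem of \cite{HKW} with a smaller growth rate and under weaker assumptions.

\begin{corollary}\label{c:main}
In the situation of Theorem~\ref{t:main}, $\lm_0(L)\le\nu^2/4$ and $\lm_0^{\ess}(L)\le(\nu^{\ess})^2/4$. If $m(X)=\infty$, then
\[
\lm_0(L)\le\lm_0^{\ess}(L)\le\frac{\nu^2}4\le\frac{\ow\mu^2}4\le\frac{\mu^2}4 .
\]
If $m(X)<\infty$, then $\nu^{\ess}\le\liminf_{r\to\infty}-\frac1r\log m(X\setminus B_r)$.
\end{corollary}

We turn to the optimal bound. We call a Borel function $g:X\to[0,\infty)$ a \emph{gradient} of a function $f$ if
\begin{equation}\label{e:grad}
(f(x)-f(y))^2\le\rho(x,y)^2\,\frac{g(x)^2+g(y)^2}2\qquad\text{for all }x,y\in X.
\end{equation}
Let $\Lip_c$ be the space of compactly supported $\rho$-Lipschitz functions and let $\|\cdot\|$ be the norm of $L^2(X,m)$. For open $Y\subseteq X$ set
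\[
\Lm(Y)=\inf\frac{\|g\|^2+\int f^2\,dk}{\|f\|^2},
\]
where the infimum is over all non-zero $f\ge0$ in $\Lip_c$ which vanish outside of $Y$ and all gradients $g$ of $f$. Let $\Lm=\Lm(X)$ and $\Lm^{\ess}=\sup_{K\text{ compact}}\Lm(X\setminus K)$. These numbers depend only on $(X,\rho,m)$ and $k$.

\begin{thm}\label{t:opt}
{\rm(a)} For every regular Dirichlet form and every intrinsic metric,
\[
\lm_0(L)\le\Lm\qquad\text{and}\qquad\lm_0^{\ess}(L)\le\Lm^{\ess}.
\]
{\rm(b)} Conversely, let $(X,\rho)$ be a metric space with compact balls, let $m$ be a Radon measure of full support and let $k=Vm$ with $0\le V\in L^1_{\mathrm{loc}}(X,m)$. For every $\lm<\Lm$ there is a regular Dirichlet form with killing measure $k$ for which $\rho$ is intrinsic and
\[
\lm_0(L)\ge\lm\qquad\text{and}\qquad\lm_0^{\ess}(L)=\Lm^{\ess}.
\]
\end{thm}

For $k=0$ the optimum is determined, up to a universal factor, by the \emph{doubling radii} $r_*=\inf\{r\mid N(r)\ge2\}$ and $r_*^{\ess}=\inf\{r\mid N^{\ess}(r)\ge2\}$.

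\begin{corollary}\label{c:doubling}
Let $(X,\rho,m)$ be as in Theorem~\ref{t:opt}~{\rm(b)} and $k=0$. Then
\[
\frac1{9r_*^2}\le\Lm\le\frac4{r_*^2}\qquad\text{and}\qquad
\frac1{9(r_*^{\ess})^2}\le\Lm^{\ess}\le\frac4{(r_*^{\ess})^2}.
\]
In particular, among the regular Dirichlet forms without killing term for which $\rho$ is intrinsic, there is one with $\lm_0(L)>0$ if and only if $\nu>0$, and there is one with purely discrete spectrum if and only if $r_*^{\ess}=0$.
\end{corollary}

\begin{remark}
(a) The inequality $\nu\le\ow\mu$ can be strict. On an amenable Cayley graph of exponential growth, F\o lner sets give $\nu=0<\ow\mu$. In general, $\nu>0$ is a form of non-amenability, compare \cite{BW,OS}. The bound $\lm_0^{\ess}(L)\le\ow\mu^2/4$ is stated in \cite{HKW} under the further assumption $\inf_x m(B_1(x))>0$, which Corollary~\ref{c:main} replaces by $m(X)=\infty$.

(b) The first inequality of Theorem~\ref{t:main} says that
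\[
m(U_r(A))\ge e^{-2\sqrt2}\,e^{2\sqrt{\lm_0(L)}\,r}\,m(A)
\]
for all $A$ and $r$. That a spectral gap makes neighborhoods grow exponentially goes back to Gromov and Milman \cite{GM}. For ends of manifolds, Li and Wang \cite{LW} proved volume estimates with the exact exponent. Hua and Lu \cite{HL} extended these to locally finite graphs, including graphs of finite measure. For a general intrinsic metric they need a finite jump size and obtain a smaller exponent, which depends on it. Here the jumps are arbitrary and the constant is universal.

(c) Shiozawa \cite{Sh} proved bounds in terms of the growth or decay of the volume for regular Dirichlet forms, treating big jumps of total rate at most $M$ as a perturbation which costs $2M$. As our test functions are non-negative, such a perturbation can be added to our upper bounds at the same cost.

(d) Condition \eqref{e:grad} is a variant of Haj{\l}asz's definition of a gradient \cite{Ha}, and an inequality of this type is at the center of \cite{HKW}. The finite dimensional duality behind Theorem~\ref{t:opt}~(b) is analogous to the one for the fastest mixing Markov chain on a finite graph \cite{BDX,Ro}. That problem is related to vertex expansion in \cite{KLT,OZ}. We are not aware of an earlier converse to Brooks' theorem of the kind given here.

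(e) Completeness cannot be dropped from Theorem~\ref{t:main}, as the Dirichlet Laplacian on a bounded domain shows. For non-local forms it is weaker than compactness of balls. For example, on a graph it holds whenever $\inf_{x\ne y}\rho(x,y)>0$, with no local finiteness.

(f) The case $k\neq0$ is raised as a problem in \cite{HKW}. Theorem~\ref{t:opt} gives the optimal bound when $k$ is absolutely continuous, which is always so on graphs. A bound in terms of volume for general $k$ is given in Section~\ref{s:killing}. We do not claim that the supremum $\Lm$ is attained, and the constants in Corollary~\ref{c:doubling} are not optimized.
\end{remark}

Our test functions also settle the critical case for the graph Laplacian $\Delta$ and the balls $B^d_r$ of the natural graph distance, which is not intrinsic in general. By \cite{HKW}, growth of order $r^{3-\eps}$ implies $\lm_0^{\ess}(\Delta)=0$ and growth of order $r^3$ implies $\lm_0^{\ess}(\Delta)<\infty$. In Theorem~\ref{t:cubic} we prove
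\[
\lm_0^{\ess}(\Delta)\le\pi^2\liminf_{r\to\infty}\frac{|B_r^d|}{r^3}
\]
and show that equality occurs.

\smallskip
Section~\ref{s:prelim} collects the facts we need on Dirichlet forms, gradients and growth rates and introduces the test functions. The upper bounds are proven in Section~\ref{s:upper} and the converse in Section~\ref{s:converse}. Section~\ref{s:appl} contains the applications to killing terms and to graphs.

\section{Preliminaries}\label{s:prelim}

\subsection{Dirichlet forms}\label{s:DF}

We refer to \cite{FOT,FLW} for background. For $u\in D\cap C_c(X)$ the Beurling--Deny formula reads
\[
\E(u)=\int_X d\Gc(u)+\int_{x\ne y}(u(x)-u(y))^2\,dJ(x,y)+\int_Xu^2\,dk,
\]
with a strongly local part $\Gc$ and a symmetric jump measure $J$. The first marginal of $(u(x)-u(y))^2\,dJ(x,y)$ is denoted by $\Gamma^{(j)}(u)$. The space $D^*_{\mathrm{loc}}$ consists of the functions which locally agree with elements of $D$ and for which $\Gamma^{(j)}(u)$ is finite on compact sets. The pseudo metric $\rho$ is \emph{intrinsic} if there are Radon measures with $m^{(c)}+m^{(j)}\le m$ such that, for all $A\subseteq X$ and $T>0$,
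\[
\rho_A\wedge T\in D^*_{\mathrm{loc}}\cap C(X),\qquad\Gc(\rho_A\wedge T)\le m^{(c)},\qquad\Gamma^{(j)}(\rho_A\wedge T)\le m^{(j)}.
\]
We use three facts from \cite[Sections 2--4]{FLW}.
\begin{itemize}
\item[(F1)] $\int_{x\in A,\,y\ne x}\rho(x,y)^2\,dJ(x,y)\le m^{(j)}(A)$ for all Borel sets $A$.
\item[(F2)] A $C$-Lipschitz function $u$ belongs to $D^*_{\mathrm{loc}}$ and satisfies $\Gc(u)\le C^2m$. If it has compact support, then $u\in D$.
\item[(F3)] For continuous $u,v\in D^*_{\mathrm{loc}}$, the measures $\Gc(u)$ and $\Gc(v)$ agree on $\{u=v\}$. This follows from the truncation property of $\Gc$.
\end{itemize}
By Weyl's criterion and \cite[Proposition~2.1]{HKW},
\begin{equation}\label{e:weyl}
\lm_0^{\ess}(L)=\inf\Big\{\liminf_{n\to\infty}\E(u_n)\ \Big|\ u_n\in D,\ \|u_n\|=1,\ u_n\to0\text{ weakly in }L^2\Big\}.
\end{equation}

\subsection{Gradients and completeness}

The following rules are immediate from \eqref{e:grad} and Minkowski's inequality.
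\begin{itemize}
\item[(G1)] If $g_1,g_2$ are gradients of $f_1,f_2$, then $g_1+g_2$ is a gradient of $f_1\pm f_2$. A gradient of $f$ is a gradient of $f_+$ and of $f\wedge M$ for constant $M$.
\item[(G2)] If $f$ is $C$-Lipschitz and \eqref{e:grad} holds for all $x,y$ in a Borel set $E$, then $g1_E+\sqrt2\,C1_{X\setminus E}$ is a gradient of $f$. In particular, so is $\sqrt2\,C1_{\{f\ne0\}}$.
\end{itemize}
Completeness enters only through the next lemma. Its proof adapts a standard argument for the tightness of capacities, see \cite{RS}.

\begin{lemma}\label{l:cutoff}
Let $\rho$ be complete, let $f\ge0$ be bounded and Lipschitz with $m(\{f>0\})<\infty$ and let $g$ be a gradient of $f$. For every $\eps>0$ there is $\ow f\in\Lip_c$ with a gradient $\ow g$ such that $0\le\ow f\le f$, $\|f-\ow f\|\le\eps$ and $\|\ow g\|\le\|g\|+\eps$.
\end{lemma}

\begin{proof}
For $l\in\mathbb N$ and a finite set $F$ consider $u=f\cdot\min\{1,(l\rho_F-1)_+\}$. This function has a Lipschitz constant independent of $F$. The measure of $\{u\ne0\}\subseteq\{f>0,\ \rho_F>1/l\}$ tends to zero as $F$ increases to a countable dense set. By (G2) we can therefore choose $F=F_l$ such that $u=u_l$ has a gradient $g_l$ with $\|u_l\|+\|g_l\|\le2^{-l}\eps$. We have $u_l=f$ outside of the closed set $C_l=\{\rho_{F_l}\le2/l\}$.

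We claim that $C_1\cap\dots\cap C_n$ is compact for some $n$. Otherwise there are $y_n\in C_1\cap\dots\cap C_n$ which eventually leave every compact set. As $C_l$ is a finite union of balls of radius $2/l$, a diagonal argument gives a Cauchy subsequence of $(y_n)$. This contradicts completeness. For such an $n$, the functions $\ow f=(f-u_1-\dots-u_n)_+$ and $\ow g=g+g_1+\dots+g_n$ have the stated properties by (G1).
\end{proof}

\subsection{Comparison of the growth rates}

\begin{lemma}\label{l:rates}
We have $\nu\le\ow\mu\le\mu$. If $m(X)=\infty$, then $\nu^{\ess}=\nu$. If $m(X)<\infty$, then $\nu^{\ess}\le\liminf_{r\to\infty}-\frac1r\log m(X\setminus B_r)$.
\end{lemma}

\begin{proof}
The first statement follows from $U_{r-1}(B_1(x))\subseteq B_r(x)$. Moreover, $N\le N^{\ess}$, so $\nu\le\nu^{\ess}$. Let $\ell>0$ and $1<q<N^{\ess}(\ell)$. There is a compact set $K$ such that $m(U_\ell(A))\ge q\,m(A)$ for every Borel set $A$ disjoint from $K'=U_\ell(K)$.

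Let $m(X)=\infty$ and $\eps\in(0,1)$. Choose $R$ with $K'\subseteq B_R$ and $m(K')\le\eps\,m(B_R)$. Then
\[
m(U_\ell(A))\ge(1-\eps)q\,m(A)\qquad\text{if }A\cap K'=\emptyset\text{ or }A\supseteq B_R.
\]
In the second case this is trivial if $m(A)=\infty$, and otherwise it follows by considering $A\setminus K'$. If $A$ meets $K'$, then $U_{2R+1}(A)\supseteq B_R$. Now start from any set and apply $U_\ell$ to it $n$ times, inserting $U_{2R+1}$ once, at the first time that the current set meets $K'$. Since $U_s(U_t(A))\subseteq U_{s+t}(A)$, we get $N(n\ell+2R+1)\ge((1-\eps)q)^n$. Hence $\nu\ge\ell^{-1}\log N^{\ess}(\ell)$ for all $\ell$, and so $\nu\ge\nu^{\ess}$.

Let $m(X)<\infty$. For large $R$, the choice $A=X\setminus B_{R+\ell}$ gives $m(X\setminus B_R)\ge q\,m(X\setminus B_{R+\ell})$. Thus the decay rate is at least $\ell^{-1}\log N^{\ess}(\ell)$ for all $\ell$.
\end{proof}

\subsection{The test functions}

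Brooks' test functions, and those of \cite{HKW}, are exponentials of the distance. We use a hyperbolic sine, for which the square of the derivative exceeds the square of the function only by a constant. The optimal constant $\sqrt2$ rests on the following elementary inequality.

\begin{lemma}\label{l:calc}
For $q\ge1$ and $0\le h\le\sqrt{2q}$,
\[
\arsinh h+\frac{\sqrt2\,(\sqrt{2q}-h)}{\sqrt{q+2+h^2}}\le\frac54+\frac12\log q .
\]
\end{lemma}

\begin{proof}
With $z=h/\sqrt q$ and $w=\sqrt{(1+h^2)/q}$ it suffices to show that
\[
E(z,w)=\log(z+w)+\frac{2-\sqrt2z}{\sqrt{1+2w^2-z^2}}\le\frac54
\]
in the region $0\le z\le\sqrt2$, $z\le w\le\sqrt{1+z^2}$, $w>0$. Along a line $z+w=p$, the derivative of $E$ with respect to $z$ is
\[
(\sqrt2p-1)(\sqrt2-2w)(1+2w^2-z^2)^{-3/2}.
\]
If $p\le1/\sqrt2$, this is non-positive since $w\le p$. If $p>1/\sqrt2$, its sign can only change from negative to positive as $z$ increases. So it is enough to consider the boundary of the region. On $z=\sqrt2$ the function $E$ increases with $w$. The same is true on $z=0$, because $(1+2w^2)^{3/2}\ge4w^2$. We are left with the curves $w=z$ and $w=\sqrt{1+z^2}$, that is, with
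\[
E_1(z)=\log(2z)+\psi_1(z),\qquad E_3(z)=\arsinh z+\psi_3(z),\qquad\psi_c(z)=\frac{2-\sqrt2z}{\sqrt{c+z^2}}.
\]
Here
\[
\psi_c'(z)=-\frac{\sqrt2c+2z}{(c+z^2)^{3/2}},\qquad\psi_c''(z)=\frac{4z^2+c(3\sqrt2z-2)}{(c+z^2)^{5/2}}.
\]

On $[\frac12,\sqrt2]$ both $\psi_c$ are convex. We bound the concave functions $\log(2z)$ and $\arsinh z$ by their tangents at $0.79$ and $\frac34$, respectively. This gives convex majorants of $E_1$ and $E_3$. At $z=\frac12$ and $z=\sqrt2$ the first majorant is less than $1.247$ and $1.248$, and the second is less than $1.211$ and $1.225$.

On $(0,\frac12]$ we have $z(\sqrt2+2z)\le\sqrt6\,z\sqrt{1+z^2}<(1+z^2)^{3/2}$, so $E_1$ is increasing there. Moreover, $3\sqrt2+2z\ge\sqrt2(3+z^2)$ gives
\[
E_3'(z)\le\frac1{\sqrt{1+z^2}}-\frac{\sqrt2}{\sqrt{3+z^2}}\le1-\sqrt{2/3}<0.184 .
\]
Hence $E_3<2/\sqrt3+0.092<1.247$ on $[0,\frac12]$.
\end{proof}

Let $\phi:X\to[0,\infty)$ be $1$-Lipschitz, let $r>0$ and $U=\{\phi<r\}$, and let $A\subseteq\{\phi=0\}$ be a Borel set with $0<m(A)\le m(U)<\infty$. The main case is $\phi=\rho_A$. Set
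\[
q=\frac{m(U)}{m(A)},\qquad\al=\frac{\sqrt2+\frac12\log q}{r},\qquad a=\sqrt2-\frac54,\qquad u=(\al(r-\phi)-a)_+,
\]
and define $f,g\ge0$ by
\[
f=\sinh u\wedge\sqrt{2q},\qquad g^2=\al^2(q+1)1_A+\al^2(1+f^2)1_{U\setminus A}.
\]

\begin{lemma}\label{l:test}
The function $f$ is bounded and Lipschitz, equals $\sqrt{2q}$ on $A$ and vanishes outside of $U$. The function $g$ is a gradient of $f$ and $\|g\|=\al\|f\|$.
\end{lemma}

\begin{proof}
On $A$ we have $u=\frac54+\frac12\log q$ and so $\sinh u\ge\sqrt q\sinh\frac54>\sqrt{2q}$. This gives the first statement, and
\[
\|g\|^2-\al^2\|f\|^2=\al^2\big(m(U\setminus A)-(q-1)m(A)\big)=0.
\]
To check \eqref{e:grad}, let $f(x)>f(y)$, so that $x\in U$ and $y\notin A$. Put $s=\al\rho(x,y)$ and write $f=\sinh v$. Then $v$ is $\al$-Lipschitz, $v\le u$, and $g=\al\cosh v$ on $U\setminus A$.

Case 1: $x,y\in U\setminus A$. By the convexity of $\cosh$,
\[
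f(x)-f(y)\le s\,\frac{\cosh v(x)+\cosh v(y)}2\le\rho(x,y)\Big(\frac{g(x)^2+g(y)^2}2\Big)^{1/2}.
\]

Case 2: $x\in U\setminus A$, $y\notin U$. As $u(x)>0$, we have $s\ge u(x)+a\ge v(x)+a$. The maximum of $\sqrt2\tanh t-t$ over $t\ge0$ is attained where $\cosh^2t=\sqrt2$, and it is less than $0.16<a$. Hence $s\ge\sqrt2\tanh v(x)$, that is, $f(x)^2\le\frac12s^2\cosh^2v(x)$.

Case 3: $x\in A$, $y\notin U$. Here $s\ge\al r$, and so
\[
\frac{s^2}2\ge1+\frac{\log q}{\sqrt2}\ge1+\tanh\frac{\log q}2=\frac{2q}{q+1}.
\]

Case 4: $x\in A$, $y\in U\setminus A$. Then $h=f(y)=\sinh u(y)$ and $u(y)\ge\frac54+\frac12\log q-s$. Lemma~\ref{l:calc} gives $(\sqrt{2q}-h)^2\le\frac12s^2(q+2+h^2)$.

In each case we have obtained \eqref{e:grad}.
\end{proof}

\section{Proof of the upper bounds}\label{s:upper}

\subsection{The energy estimate}

\begin{proposition}\label{p:energy}
If $0\le f\in\Lip_c$ and $g$ is a gradient of $f$, then $f\in D$ and $\E(f)\le\|g\|^2+\int f^2\,dk$.
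\end{proposition}

\begin{proof}
By (F2), $f\in D$. We may assume that $\|g\|<\infty$. By the symmetry of $J$ and (F1), the jump part satisfies
\[
\int_{x\neq y}(f(x)-f(y))^2\,dJ\le\int_{x\ne y}g(x)^2\rho(x,y)^2\,dJ\le\int g^2\,dm^{(j)}.
\]

For the strongly local part, let $t>0$ be such that $E=\{g\le t\}$ is not empty. Then $f$ is $t$-Lipschitz on $E$. Take a sequence $(x_i)$ which is dense in $E$ and let
\[
u_n=\max_{i\le n}\big(f(x_i)-t\rho(x_i,\cdot)\big)_+,\qquad v_n=u_n\wedge f.
\]
Since $\rho$ is intrinsic, (F3) gives $\Gc(u_n)\le t^2m^{(c)}$. The functions $v_n$ have a common Lipschitz constant and satisfy $0\le v_n\le f$, so they are bounded in $D$ by (F1)--(F3). They increase to some $v\in\Lip_c$ and therefore converge to $v$ weakly in $D$. On $E$ we have $v_n=u_n$ and $v=f$. For a Borel set $E'\subseteq E$, the map $u\mapsto\Gc(u)(E')^{1/2}$ is a continuous seminorm on $D$ and thus weakly lower semicontinuous. With (F3) we get
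\[
\Gc(f)(E')=\Gc(v)(E')\le\liminf_{n\to\infty}\Gc(u_n)(E')\le t^2m^{(c)}(E').
\]
We apply this with $t=n\eps$ to $E'=\{(n-1)\eps\le g<n\eps\}\cap\supp f$, sum over $n$ and let $\eps\to0$. This gives $\int d\Gc(f)\le\int g^2\,dm^{(c)}$. The statement follows as $m^{(c)}+m^{(j)}\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}~{\rm(a)}]
The bound for $\lm_0(L)$ is immediate from Proposition~\ref{p:energy}. Let $\Lm^{\ess}<\infty$ and let $(K_n)$ be an exhaustion of $X$ by compact sets. There are normalized $f_n\in\Lip_c$ which vanish on $K_n$ and satisfy $\E(f_n)\le\Lm^{\ess}+1/n$. They converge weakly to zero, so \eqref{e:weyl} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $k=0$ and let $\rho$ be complete. Lemma~\ref{l:test} with $\phi=\rho_A$ and Lemma~\ref{l:cutoff} show that
\[
\sqrt{\Lm(Y)}\le\frac1r\Big(\sqrt2+\frac12\log\frac{m(U_r(A))}{m(A)}\Big)
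\]
whenever $0<m(A)<\infty$ and $U_r(A)\subseteq Y$. Taking $Y=X$ and $Y=X\setminus K$ we obtain
\begin{equation}\label{e:upper}
\sqrt\Lm\le\frac{\sqrt2+\frac12\log N(r)}r,\qquad\sqrt{\Lm^{\ess}}\le\frac{\sqrt2+\frac12\log N^{\ess}(r)}r .
\end{equation}
Together with Theorem~\ref{t:opt}~(a) this proves the two inequalities.

On the hyperbolic plane, $\lm_0=\lm_0^{\ess}=\frac14$ and $\nu^{\ess}=\nu\le\mu=1$ by Lemma~\ref{l:rates}. Letting $r\to\infty$ shows that the factor $\frac12$ cannot be lowered, whatever the additive constant is.

Finally, consider the $n$-regular tree with the counting measure, and let $J(x,y)=1/n$ for neighbors $x,y$. The graph distance is intrinsic and $N(1)=N^{\ess}(1)=1$, because $U_1(A)=A$. The operator is twice the normalized Laplacian, so $\lm_0^{\ess}(L)\ge\lm_0(L)=2-4\sqrt{n-1}/n$ by \cite{Ke}. This tends to $2$ as $n\to\infty$, so $\sqrt2$ cannot be lowered. \qed

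\smallskip
Corollary~\ref{c:main} follows from Theorem~\ref{t:main} and Lemma~\ref{l:rates}.

\section{Proof of the converse}\label{s:converse}

In this section $(X,\rho)$ is a metric space with compact balls and $k=Vm$ as in Theorem~\ref{t:opt}~(b). Let $\J$ be the convex set of symmetric Borel functions $j:X\times X\to[0,\infty)$ with
\[
\int_X\rho(x,y)^2j(x,y)\,dm(y)\le1\qquad\text{for all }x\in X.
\]
For $j\in\J$ and $u\in L^2(X,m)$ let
\[
Q_j(u)=\iint(u(x)-u(y))^2j(x,y)\,dm(x)\,dm(y)+\int Vu^2\,dm\in[0,\infty].
\]
This form is closed by Fatou's lemma. It is finite on $\Lip_c$, which is dense in $C_c(X)$ and stable under normal contractions. Hence, its restriction $\E_j$ to the closure of $\Lip_c$ in the form norm is a regular Dirichlet form. Its killing measure is $k$, and $\rho$ is intrinsic with $m^{(c)}=0$ and $m^{(j)}=m$. We first find a good kernel for each compact set and then glue these kernels together.

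\subsection{Kernels for compact sets}

We use the theorem of Koml\'os \cite{Ko}. It states that a bounded sequence in $L^1$ has a subsequence such that the Ces\`aro means of every further subsequence converge almost everywhere to one and the same integrable function.

\begin{proposition}\label{p:local}
Let $Y$ be open, $\Omega\subseteq Y$ compact and $\lm<\Lm(Y)$. There is $j\in\J$ such that $Q_j(u)\ge\lm\|u\|^2$ for all $u\in L^2(X,m)$ which vanish outside of $\Omega$.
\end{proposition}

\begin{proof}
Suppose that there is no such $j$. In particular, $\lm>0$ and $m(\Omega)>0$. We construct a test function which contradicts $\lm<\Lm(Y)$.

\emph{Step 1: Discretization.} Let $n$ be so large that $U_1(\Omega)\subseteq B_n$, and let $V_n=n\wedge2^{-n}\lfloor2^nV\rfloor$. Partition $B_n$ into finitely many Borel sets $C_i$ of diameter at most $1/n$, each contained in $\Omega$ or disjoint from it, such that $V_n$ takes a constant value $v_i$ on $C_i$. Discard the sets of measure zero. Let $m_i=m(C_i)$ and $\rho_{il}=\sup_{C_i\times C_l}\rho$, which is positive for $i\ne l$. Consider the compact convex sets
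\begin{align*}
P&=\Big\{(b_{il})\ \Big|\ b_{il}=b_{li}\ge0,\ b_{ii}=0,\ \sum_lb_{il}\rho_{il}^2\le m_i\text{ for all }i\Big\},\\
S&=\Big\{(p_i)\ \Big|\ p_i\ge0,\ \sum_im_ip_i=1,\ p_i=0\text{ unless }C_i\subseteq\Omega\Big\},
\end{align*}
and the function
\[
\Phi(b,p)=\sum_{i,l}b_{il}(\sqrt{p_i}-\sqrt{p_l})^2+\sum_iv_im_ip_i .
\]
For $b\in P$, the kernel $j=\sum_{i,l}b_{il}(m_im_l)^{-1}1_{C_i\times C_l}$ belongs to $\J$. Let $u$ be normalized and vanish outside of $\Omega$, and put $p_i=m_i^{-1}\int_{C_i}u^2\,dm$. The triangle inequality in $L^2(C_i\times C_l)$ gives $Q_j(u)\ge\Phi(b,p)$. Our assumption therefore implies $\max_b\min_p\Phi<\lm$.

The function $\Phi$ is continuous, affine in $b$ and convex in $p$. By the minimax theorem there is $p\in S$ with $\max_b\Phi(b,p)<\lm$. By linear programming duality there are $G_i\ge0$ with
\[
(\sqrt{p_i}-\sqrt{p_l})^2\le\rho_{il}^2\,\frac{G_i+G_l}2\quad\text{for all }i,l,\qquad\sum_im_i(G_i+v_ip_i)<\lm .
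\]
From now on we write $p_n$ and $G_n$ for the corresponding step functions on $X$, extended by zero. Then $p_n=0$ outside of $\Omega$,
\[
\int p_n\,dm=1,\qquad\int(G_n+V_np_n)\,dm<\lm,
\]
and for $x,y\in B_n$ outside of a null set
\begin{equation}\label{e:approx}
\big(\sqrt{p_n(x)}-\sqrt{p_n(y)}\big)^2\le\Big(\rho(x,y)+\frac2n\Big)^2\,\frac{G_n(x)+G_n(y)}2 .
\end{equation}

\emph{Step 2: The limit.} Let $\de\in(0,1)$ and $n\ge2/\de$. For $x\in\Omega$ and $y\in B_\de(x)$ outside of a null set, \eqref{e:approx} gives $p_n(x)\le2p_n(y)+4\de^2(G_n(x)+G_n(y))$. We average over $y$. Since $\inf_{x\in\Omega}m(B_\de(x))>0$, we find $p_n\le4\de^2G_n+c_\de$ almost everywhere, with $c_\de$ independent of $n$. Thus $\int(p_n-c_\de)_+\,dm\le4\de^2\lm$, and $(p_n)$ is uniformly integrable.

By Koml\'os' theorem we may pass to a subsequence along which the Ces\`aro means of $p_n$ and $G_n$ converge almost everywhere to functions $p$ and $G$. Uniform integrability and $m(\Omega)<\infty$ give $\int p\,dm=1$. Fatou's lemma gives $\int(G+V_lp)\,dm\le\lm$ for every $l$, and hence $\int(G+Vp)\,dm\le\lm$. For each $c\geq0$, the condition $(\sqrt s-\sqrt{s'})^2\le c(t+t')$ defines a closed convex set of points $(s,s',t,t')\in[0,\infty)^4$. So \eqref{e:approx} implies that $f=\sqrt p$ and $g=\sqrt G$ satisfy \eqref{e:grad} for all $x,y$ outside of a null set $Z$.

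\emph{Step 3: Lipschitz approximation.} Let $\lm<\lm'<\Lm(Y)$. Replacing $f$ by $f\wedge M$ with $M$ large, we may assume that $f\le M$ and $\|g\|^2+\int Vf^2\,dm\le\lm'\|f\|^2$. For large $t$ let $E_t=\{g\le t\}\setminus Z$ and
\[
f_t=\sup_{y\in E_t}\big(f(y)-t\rho(\cdot,y)\big)_+ .
\]
This function is $t$-Lipschitz, is bounded by $M$ and agrees with $f$ on $E_t$. It vanishes outside of $U_{M/t}(\Omega)$, which is relatively compact and contained in $Y$ for large $t$. By (G2) it has a gradient $g_t$ with
\[
\|g_t\|^2\le\|g\|^2+2t^2m(\{g>t\})\to\|g\|^2\qquad\text{as }t\to\infty.
\]
By dominated convergence, $\|f_t\|\to\|f\|$ and $\int Vf_t^2\,dm\to\int Vf^2\,dm$. Hence $\Lm(Y)\le\lm'$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:opt}~(b)}

We start with a kernel which provides local compactness. For $l\ge1$ choose a partition $\mathcal C_l$ of $X$ into Borel sets of diameter at most $2^{-l}$ such that each ball meets only finitely many of them, and discard the null sets. Off the diagonal let
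\[
j_*=\sum_{l\ge1}2^l\sum_{C\in\mathcal C_l}\frac{1_{C\times C}}{m(C)},
\]
and let $j_*=0$ on the diagonal. Then $j_*\in\J$, since $\sum_l2^l4^{-l}=1$. If $\Pi_l$ is the orthogonal projection onto the functions which are constant on the sets of $\mathcal C_l$, then
\begin{equation}\label{e:compact}
\|u-\Pi_lu\|^2\le2^{-l}Q_{j_*}(u).
\end{equation}

Fix $\lm<\lm'<\Lm$ and $\de\in(0,1)$, and let $\de_n=\de/(n+1)$ for $n\ge0$. Let $0=R_0<R_1<\dots$ tend to infinity and let $\theta$ be the piecewise linear function with $\theta(R_n)=n\pi/2$. Define
\[
\chi_n=\cos\Big(\frac\pi2\wedge\Big|\theta(\rho(x_0,\cdot))-\frac{n\pi}2\Big|\Big).
\]
Then $\sum_n\chi_n^2=1$, and at each point at most two of the $\chi_n$ are positive. We choose the gaps $R_{n+1}-R_n$ so large that $\chi_n$ is $\de_n$-Lipschitz. The support of $\chi_n$ is a compact subset of $Y_n$, where $Y_0=Y_1=X$ and $Y_n=X\setminus B_{R_{n-2}}$ for $n\ge2$. As $\Lm(Y_n)$ increases to $\Lm^{\ess}$, we can choose $\lm'\le\lm_n<\Lm(Y_n)$ with $\lm_n\to\Lm^{\ess}$. Let $j_n'$ be the kernel which Proposition~\ref{p:local} gives for $Y_n$, $\supp\chi_n$ and $\lm_n$. Set
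\[
j_n=(1-\de_n)j_n'+\de_nj_*,\qquad j(x,y)=\sum_n(\chi_n(x)\wedge\chi_n(y))^2j_n(x,y).
\]
Since $j_n\in\J$ and $\sum_n\chi_n^2=1$, we have $j\in\J$. Moreover, $Q_j=\sum_nQ^n$ with
\[
Q^n(u)=\iint(u(x)-u(y))^2(\chi_n(x)\wedge\chi_n(y))^2j_n(x,y)\,dm\,dm+\int V\chi_n^2u^2\,dm .
\]
If $\chi_n(y)\le\chi_n(x)$, then
\begin{align*}
\big((\chi_nu)(x)-(\chi_nu)(y)\big)^2\le{}&(1+\de_n)\chi_n(y)^2(u(x)-u(y))^2\\
&+(1+\de_n^{-1})u(x)^2(\chi_n(x)-\chi_n(y))^2 .
\end{align*}
The last term vanishes unless $\chi_n(x)>0$. Integrating against $j_n\in\J$ and using symmetry we get
\begin{equation}\label{e:IMS}
\frac{Q_{j_n}(\chi_nu)}{1+\de_n}\le Q^n(u)+2\de_n\int_{\{\chi_n>0\}}u^2\,dm .
\end{equation}
As $Q_{j_n}(\chi_nu)\ge(1-\de_n)\lm_n\|\chi_nu\|^2$, summation over $n$ yields
\[
Q_j(u)\ge\int Wu^2\,dm,\qquad W=\sum_n\Big(\frac{1-\de_n}{1+\de_n}\lm_n\chi_n^2-2\de_n1_{\{\chi_n>0\}}\Big).
\]
We have $W\ge\lm'-2\de|\lm'|-4\de$, which is at least $\lm$ for small $\de$. So the operator $L$ of $\E_j$ satisfies $\lm_0(L)\ge\lm$.

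Let $(u_i)$ be a normalized weak null sequence for which $Q_j(u_i)$ is bounded, and fix $n$. By \eqref{e:IMS} and $j_n\ge\de_nj_*$, the numbers $Q_{j_*}(\chi_nu_i)$ are bounded. For each $l$ the operator $u\mapsto\Pi_l(\chi_nu)$ has finite rank, so $\Pi_l(\chi_nu_i)\to0$. Now \eqref{e:compact} gives $\|\chi_nu_i\|\to0$. Thus $u_i\to0$ in $L^2$ of every compact set. If $X$ is compact, this is impossible and $\lm_0^{\ess}(L)=\infty=\Lm^{\ess}$. Otherwise,
\[
\liminf_{i\to\infty}Q_j(u_i)\ge\liminf_{x\to\infty}W(x)\ge\Lm^{\ess}.
\]
By \eqref{e:weyl} we obtain $\lm_0^{\ess}(L)\ge\Lm^{\ess}$, and part (a) gives equality. \qed

\subsection{The doubling radius}

\begin{lemma}\label{l:lower}
Let $Y$ be open, $r>0$ and $q\ge1$. If $m(U_r(A))\ge q\,m(A)$ for all Borel sets $A\subseteq Y$ of finite measure, then
\[
\Lm(Y)\ge\frac{2(\sqrt q-1)^2}{(q+1)r^2}.
\]
\end{lemma}

\begin{proof}
Let $f$ and $g$ be as in the definition of $\Lm(Y)$, with $\|g\|<\infty$. Put
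\[
u=(1-q^{-1/2})f^2-\frac{r^2}2g^2,\qquad v=(q^{1/2}-1)f^2+\frac{r^2}2g^2 .
\]
From \eqref{e:grad} and $2f(x)f(y)\le q^{-1/2}f(x)^2+q^{1/2}f(y)^2$ we get $u(x)\le v(y)$ whenever $\rho(x,y)<r$. For $s>0$, the set $\{u>s\}$ lies in $Y$ and has finite measure, and $\{v>s\}\supseteq U_r(\{u>s\})$. Integrating over $s$ gives $\int v\,dm\ge q\int u\,dm$. This is the inequality $\frac12(q+1)r^2\|g\|^2\ge(\sqrt q-1)^2\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:doubling}]
The upper bounds follow from \eqref{e:upper} by letting $r$ increase to $r_*$ and $r_*^{\ess}$, respectively, since $\sqrt2+\frac12\log2<2$. For $r>r_*$, Lemma~\ref{l:lower} applies with $Y=X$ and $q=2$. For $r>r_*^{\ess}$ and $1\le q<2$ it applies with $Y=X\setminus B_R$ and $R$ large. The lower bounds follow as $2(\sqrt2-1)^2/3>1/9$. Finally, $\nu>0$ implies $r_*<\infty$ and thus $\Lm>0$, while $\Lm\le\nu^2/4$ by \eqref{e:upper}. The last statement is now a consequence of Theorem~\ref{t:opt}.
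\end{proof}

\section{Applications}\label{s:appl}

\subsection{Forms with a killing term}\label{s:killing}

The next bound needs neither a positive harmonic function nor a pointwise bound on the killing term. It is an equality for $-\Delta+c$ on the hyperbolic plane, where $c\geq 0$ is a constant.

\begin{thm}
Let $\E$ be a regular Dirichlet form with killing measure $k$ and let $\rho$ be a complete intrinsic metric. If $m(X)=\infty$ and $\mu<\infty$, then
\[
\lm_0^{\ess}(L)\le\frac{\mu^2}4+\kappa,\qquad\text{where }\kappa=\limsup_{r\to\infty}\frac{k(B_r)}{m(B_r)}.
\]
\end{thm}

\begin{proof}
Assume $\kappa<\infty$ and let $r,\eps>0$. By the definition of $\mu$ there are $R_n\to\infty$ with $m(B_{R_n+r})\le e^{(\mu+\eps)r}m(B_{R_n})$. Let $f_n$ be the function of Lemma~\ref{l:test} for $\phi=(\rho(x_0,\cdot)-R_n)_+$ and $A=B_{R_n}$. For $t>0$ the set $\{f_n>t\}$ is empty or an open ball about $x_0$ of radius larger than $R_n$. Hence $\int f_n^2\,dk\le(\kappa+\eps)\|f_n\|^2$ for large $n$. Moreover, $\|f_n\|_\infty/\|f_n\|\le m(B_{R_n})^{-1/2}\to0$. After approximating $f_n$ by Lemma~\ref{l:cutoff} and normalizing, we thus have a weak null sequence. Proposition~\ref{p:energy} and \eqref{e:weyl} give
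\[
\lm_0^{\ess}(L)\le\Big(\frac{\sqrt2}r+\frac{\mu+\eps}2\Big)^2+\kappa+\eps .
\]
Now let $r\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Unweighted graphs and the natural graph distance}

Consider an infinite, connected and locally finite graph with vertex set $X$ and $m\equiv1$. The operator $\Delta\ph(x)=\sum_{y\sim x}(\ph(x)-\ph(y))$ belongs to the form $\E(\ph)=\frac12\sum_x\sum_{y\sim x}(\ph(x)-\ph(y))^2$. Let $B_n^d$ and $S_n$ be the balls and spheres about $x_0$ in the natural graph distance, and let $s_n=|S_n|$. The graph is an \emph{antitree} if its edges are exactly the pairs with one vertex in $S_n$ and one in $S_{n+1}$ for some $n$. Antitrees were used in \cite{KLW,HKW} to show that the exponent $3$ is critical.

\begin{thm}\label{t:cubic}
For every such graph,
\[
\lm_0^{\ess}(\Delta)\le\pi^2\liminf_{n\to\infty}\frac{|B_n^d|}{n^3}.
\]
For every $\lm>0$ there is an antitree for which both sides, and also $\lm_0(\Delta)$, are equal to $\lm$.
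\end{thm}

In particular, $|B^d_n|=o(n^3)$ along a subsequence already implies $\lm_0^{\ess}(\Delta)=0$.

\begin{proof}[Proof of the inequality]
Let $0<\lm<\lm_0^{\ess}(\Delta)$ and $\beta=\sqrt{\lm/2}$. There is $n_0$ such that $\E(f)\ge\lm\|f\|^2$ for every finitely supported $f\ge0$ which is equal to its maximum on $B^d_{n_0}$. Otherwise we would find normalized $f_n$ with $\E(f_n)<\lm$ and $\|f_n\|_\infty\le|B_n^d|^{-1/2}\to0$, contrary to \eqref{e:weyl}. For the characteristic function of $B_n^d$, $n\ge n_0$, this gives $s_ns_{n+1}\ge\lm|B_n^d|$. Therefore
\[
\ell_n=\Big(\frac2{s_n+s_{n+1}}\Big)^{1/2}\to0 .
\]
Let $n_0\le M<R$. For $M\le n\le R$ set $\tau_n=\sum_{i=n}^{R-1}\ell_i$ and $c_n=\cosh(\beta\tau_n)$. Let $f=\sinh(\beta\tau_n)$ on $S_n$ for these $n$, let $f=\sinh(\beta\tau_M)$ on $B_M^d$ and let $f=0$ outside of $B_R^d$. There are at most $s_ns_{n+1}$ edges between $S_n$ and $S_{n+1}$, and along each of them $f$ changes by at most $\beta\ell_n(c_n+c_{n+1})/2$. By the Cauchy--Schwarz inequality,
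\[
\E(f)\le\beta^2\sum_{n=M}^{R-1}\frac{(c_n+c_{n+1})^2}{2(s_n^{-1}+s_{n+1}^{-1})}
\le\beta^2\sum_{n=M}^{R-1}\frac{s_nc_n^2+s_{n+1}c_{n+1}^2}2\le\beta^2\sum_{n=M}^Rs_nc_n^2 .
\]
On the other hand, $\E(f)\ge2\beta^2\|f\|^2\ge2\beta^2\sum_{n=M}^Rs_n(c_n^2-1)$. Hence $\sum_{n=M}^Rs_nc_n^2\le2|B_R^d|$, and since $c_{n+1}\le c_n$,
\[
\sum_{n=M}^{R-1}\frac{c_{n+1}^2}{\ell_n^2}\le2|B_R^d| .
\]
With $\eps_M=\sup_{n\ge M}\ell_n$ we also have
\[
\sum_{n=M}^{R-1}\frac{\ell_n}{c_{n+1}}\le\sum_{n=M}^{R-1}\frac{\ell_n}{c_n}+\eps_M\sum_{n=M}^{R-1}\Big(\frac1{c_{n+1}}-\frac1{c_n}\Big)\le\int_0^\infty\frac{dt}{\cosh\beta t}+\eps_M=\frac\pi{2\beta}+\eps_M .
\]
H\"older's inequality, applied to $1=(c_{n+1}^2/\ell_n^2)^{1/3}(\ell_n/c_{n+1})^{2/3}$, gives
\[
(R-M)^3\le2|B_R^d|\Big(\frac\pi{2\beta}+\eps_M\Big)^2 .
\]
Letting $R\to\infty$ and then $M\to\infty$ we obtain $\liminf_{R\to\infty}|B_R^d|/R^3\ge\lm/\pi^2$.
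\end{proof}

\begin{proof}[Proof of sharpness]
Let $s_0=1$ and $w_0=\lm$. We construct integers $s_n\ge1$ and numbers $w_n>0$ such that, for $n\ge1$,
\begin{equation}\label{e:riccati}
w_{n-1}<s_{n-1}s_n,\qquad w_n\ge\lm s_n+w_{n-1}+\frac{w_{n-1}^2}{s_{n-1}s_n-w_{n-1}} .
\end{equation}
On the antitree with sphere sizes $s_n$, consider the positive function $\ph$ with value $\ph_n$ on $S_n$, where $\ph_0=1$ and $\ph_{n+1}=\ph_n(1-w_n/(s_ns_{n+1}))$. With $w_{-1}\ph_{-1}=0$, it satisfies
\[
s_n\Delta\ph=w_n\ph_n-w_{n-1}\ph_{n-1}\ge\lm s_n\ph_n\qquad\text{on }S_n .
\]
A positive function with $\Delta\ph\ge\lm\ph$ forces $\lm_0(\Delta)\ge\lm$, see \cite[Theorem~3.1]{HK}.

The functions $\sigma(\theta)=1-\cos\theta$ and $\omega(\theta)=\sigma(\theta)^2/\sin\theta$ are positive on $(0,\pi)$ and satisfy $\omega'=\sigma+\omega^2/\sigma^2$. Suppose that $s_n,w_n$ have been chosen for $n<n_1$. Let $\eps\in(0,1)$ and $\gamma=\lm+\eps$, and let $T$ be large. For the integers $0\le i\le(\pi-2\eps)T$ set
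\[
\theta_i=\eps+\frac iT,\qquad s_{n_1+i}=\lceil\gamma T^2\sigma(\theta_i)\rceil,\qquad w_{n_1+i}=\gamma^2T^3\omega(\theta_i).
\]
The first condition in \eqref{e:riccati} holds for all new indices once $T$ is large. So does the second for $n=n_1$, since its left side is of order $T^3$ and its right side is $O(T^2)$. For $n=n_1+i$ with $i\ge1$, the left side minus the right side equals
\[
\gamma^2T^2\Big(\omega'-\frac{\omega^2}{\sigma^2}\Big)(\theta_i)-\lm\gamma T^2\sigma(\theta_i)+O(T)=\eps\gamma T^2\sigma(\theta_i)+O(T),
\]
uniformly in $i$. This is positive for large $T$. The last new index $R$ satisfies
\[
R=(\pi-2\eps)T+O(1),\qquad|B_R^d|=\gamma(\pi-2\eps)T^3+O(T^2).
\]
So we can fix $T$ such that $|B_R^d|/R^3\le\gamma(\pi-2\eps)^{-2}+\eps$. We repeat this step with a sequence of values of $\eps$ tending to zero. The resulting antitree satisfies
\[
\lm\le\lm_0(\Delta)\le\lm_0^{\ess}(\Delta)\le\pi^2\liminf_{n\to\infty}\frac{|B_n^d|}{n^3}\le\lm .\qedhere
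\]
\end{proof}

\end{document}
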